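\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{charter}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pinf}{{+\infty}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\card}{card}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

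\begin{document}

\title{\sffamily\huge Exact Conditions on Cycle Lengths for the Weak
Convergence of Products of Averaged and Proximity Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Infinite products of $m\geq3$ operators with a common fixed point in an
infinite-dimensional Hilbert space are considered. Every operator must be
used in each of the prescribed cycles $[t_k,t_{k+1}[$, which have length
greater than $m$. Weak convergence is shown to hold for all averaged
operators if and only if the cycle lengths are bounded, and for all
proximity operators if and only if $\inf_k\sum_{l<k}1/(t_k-t_l)>0$. For
nondecreasing lengths, the latter condition means $t_{k+1}-t_k=O(\ln k)$.
Its sufficiency extends to relaxed string-averaging algorithms, and covers
projections onto convex sets.
\end{abstract}

\section{Introduction}

Many decomposition methods are built from the averaged operators of
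\cite{BBR}; see \cite{BB,BC,CY}. Let $I=\{1,\ldots,m\}$ and let
$(T_i)_{i\in I}$ be averaged operators such that
$S=\bigcap_{i\in I}\Fix T_i\neq\varnothing$. The basic scheme for finding
a point in $S$ is
\begin{equation}
\label{e:1}
(\forall n\in\NN)\quad x_{n+1}=T_{i_n}x_n,
\end{equation}
where the \emph{control} $(i_n)_{n\in\NN}$ lies in $I$. A question that goes
back to \cite{AA,Browder} is how irregular the control can be without
destroying weak convergence.

\begin{definition}
A \emph{schedule} is a strictly increasing sequence $(t_k)_{k\in\NN}$ in
$\NN$ with $t_0=0$. Its $k$th \emph{cycle} is
$W_k=\{t_k,\ldots,t_{k+1}-1\}$, of length $\tau_k=t_{k+1}-t_k$. A control
\emph{follows} the schedule if $\{i_n\}_{n\in W_k}=I$ for every $k\in\NN$.
We set
\begin{equation}
\label{e:chi}
(\forall k\geq1)\quad\chi_k=\sum_{l=0}^{k-1}\frac{1}{t_k-t_l}.
\end{equation}
\end{definition}

Weak convergence is classical when $\sup_k\tau_k<\pinf$ \cite{Browder,BB}.
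No condition on the schedule is needed for projectors onto vector subspaces
\cite{AA} or onto three convex sets \cite{DR}; see \cite{BK} for the
question of more sets. For general operators, the quasi-cyclic condition
$\sum_k1/\tau_k=\pinf$ allows unbounded cycles, but it only ensures that
exactly one weak cluster point lies in $S$ \cite{Tseng,C97}. In the same
way, the general principle of Combettes and Yamada
\cite[Theorem~3.5(iii)]{CY} gives weak convergence once all the weak cluster
points are known to be solutions.

We determine the schedules which guarantee this property when $m\geq3$ and
$\tau_k>m$ (Theorem~\ref{t:main}). For averaged operators, the classical
condition turns out to be necessary. For proximity operators it is not, and
the exact condition is $\inf_{k\geq1}\chi_k>0$. It holds, for instance, if
the cycle lengths grow logarithmically or are bounded on average.
Section~\ref{s:2} proves sufficiency, Section~\ref{s:3} constructs the parts
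of the counterexamples, and Section~\ref{s:4} fits them into a given
schedule.

In what follows, $\HH$ is a real Hilbert space, $\scal{\cdot}{\cdot}$ is its
scalar product, and $\weakly$ stands for weak convergence. An operator is
$\alpha$-averaged, where $\alpha\in\left]0,1\right[$, if it equals
$(1-\alpha)\Id+\alpha R$ with $R$ nonexpansive. The resolvent
$J_A=(\Id+A)^{-1}$ of a maximally monotone operator $A$ is $1/2$-averaged.
A proximity operator is a resolvent $\prox_f=J_{\partial f}$, where $f$
belongs to the class $\Gamma_0(\HH)$ of proper lower semicontinuous convex
functions. Projectors onto nonempty closed convex sets are examples.

\section{Compositions and convex combinations of proximity operators}
\label{s:2}

We begin with a variant of Hardy's inequality
\cite[Theorem~326]{HLP}, which states that
$\sum_{s\geq1}(s^{-1}\sum_{r=1}^sa_r)^2\leq4\sum_{s\geq1}a_s^2$.

\begin{lemma}
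\label{l:hardy}
Let $(t_k)_{k\in\NN}$ be a schedule, let $(\delta_n)_{n\in\NN}$ be a summable
sequence in $[0,\pinf[$, and set $D_l=\sum_{n\in W_l}\delta_n$ and
$\Delta_l=\sum_{n\geq t_l}\delta_n$. Then, for $L<k$,
\begin{equation}
\sum_{l=L}^{k-1}\frac{\sqrt{\tau_lD_l}}{t_k-t_l}
\sum_{n=t_l}^{t_k-1}\sqrt{\delta_n}\leq3\Delta_L.
\end{equation}
\end{lemma}
\begin{proof}
For $t_L\leq p<t_k$, set $h_p=(t_k-p)^{-1}\sum_{n=p}^{t_k-1}\sqrt{\delta_n}$.
Hardy's inequality gives $\sum_ph_p^2\leq4\Delta_L$. If $p\in W_l$, then
$h_{t_l}\leq h_p+\sqrt{D_l/\tau_l}$. Multiply this by $\sqrt{D_l/\tau_l}$,
sum over $p\in W_l$ and over $l$, and apply the Cauchy--Schwarz inequality.
This gives $\sum_l\sqrt{\tau_lD_l}\,h_{t_l}\leq2\Delta_L+\Delta_L$.
\end{proof}

We prove sufficiency for string-averaging iterations \cite{CEH}. By
\cite[Propositions~2.2 and~2.5]{CY}, a convex combination, with weights
$\omega_s$, of compositions of $m_s$ proximity operators is averaged with
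constant
\begin{equation}
\label{e:alpha}
\alpha=\sum_s\frac{\omega_sm_s}{m_s+1}\in[1/2,1[.
\end{equation}

\begin{theorem}
\label{t:suff}
Let $(T_i)_{i\in I}$ be proximity operators on $\HH$ such that
$S=\bigcap_{i\in I}\Fix T_i\neq\varnothing$, let
$\varepsilon\in\left]0,1/2\right[$, let $M\geq1$, and let $x_0\in\HH$. For
every $n\in\NN$, let $U_n$ be a convex combination, with weights at least
$\varepsilon$, of compositions of between $1$ and $M$ factors taken from
$(T_i)_{i\in I}$. Let $I_n$ be the set of indices which occur in $U_n$, let
$\alpha_n$ be its constant \eqref{e:alpha}, let
$\lambda_n\in[\varepsilon,(1-\varepsilon)/\alpha_n]$, and set
\begin{equation}
x_{n+1}=x_n+\lambda_n(U_nx_n-x_n).
\end{equation}
Suppose that, for some schedule, $\bigcup_{n\in W_k}I_n=I$ for every
$k\in\NN$ and $\chi=\inf_{k\geq1}\chi_k>0$. Then the following hold:
\begin{enumerate}
\item $(\forall i\in I)$ $x_n-T_ix_n\to0$.
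\item $(x_n)_{n\in\NN}$ converges weakly to a point in $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
We denote by $C$ constants which depend only on $\varepsilon$ and $M$. Fix
$z\in S$. The operator $R_i=\Id-T_i$ is firmly nonexpansive, and it is the
gradient of a convex function $\varphi_i$, a Moreau envelope
\cite[Proposition~12.30]{BC}. We normalize it so that
$\min\varphi_i=\varphi_i(z)=0$. For every $y\in\HH$,
\begin{equation}
\label{e:basic}
\max\big\{\varphi_i(y),\|R_iy\|^2\big\}\leq\scal{R_iy}{y-z}
\leq\|y-z\|^2-\|T_iy-z\|^2.
\end{equation}
Let $\mathcal E_n$ be the list of the pairs $(i,y)$ such that $T_i$ is
evaluated at $y$ in the computation of $U_nx_n$. It has at most
$M/\varepsilon$ entries, and $x_n-x_{n+1}$ is a combination of the
corresponding vectors $R_iy$ with coefficients in $]0,2]$. Set
$\delta_n=\sum_{(i,y)\in\mathcal E_n}\scal{R_iy}{y-z}$. For
$(i,y)\in\mathcal E_n$, \eqref{e:basic} gives
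\begin{equation}
\label{e:delta}
\varphi_i(y)\leq\delta_n\quad\text{and}\quad
\|R_iy\|+\|y-x_n\|+\|x_{n+1}-x_n\|\leq C\sqrt{\delta_n}.
\end{equation}
Set $Q_n=\|x_n-z\|^2-\|U_nx_n-z\|^2$. Then $Q_n\geq\varepsilon\delta_n$ by
\eqref{e:basic} and the convexity of $\|\cdot\|^2$, and
$Q_n\geq(1/\alpha_n-1)\|U_nx_n-x_n\|^2$ by averagedness. Since
$\lambda_n-1\leq(1-\varepsilon)(1/\alpha_n-1)$,
\begin{align}
\label{e:fejer}
\|x_{n+1}-z\|^2
&=\|x_n-z\|^2-\lambda_nQ_n+\lambda_n(\lambda_n-1)\|U_nx_n-x_n\|^2\nonumber\\
&\leq\|x_n-z\|^2-\varepsilon^3\delta_n.
\end{align}
Thus $(\delta_n)_{n\in\NN}$ is summable. Define $D_l$ and $\Delta_l$ as in
Lemma~\ref{l:hardy}.

(i): Fix $l\in\NN$ and set $u=x_{t_l}$. For every $i\in I$, choose a pair
$(i,y_i)$ evaluated during $W_l$. By \eqref{e:delta}, $\varphi_i(y_i)\leq D_l$
and $\|u-y_i\|\leq C\sqrt{\tau_lD_l}$. Now let $n\geq t_l$ and
$(i,y)\in\mathcal E_n$. Convexity gives
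$\scal{R_iy}{y_i-y}\leq\varphi_i(y_i)$. Writing
$u-x_n=(y_i-y)+(u-y_i)+(y-x_n)$, we obtain
\begin{equation}
\label{e:key}
\scal{R_iy}{u-x_n}\leq C\big(D_l+\sqrt{\tau_lD_l}\sqrt{\delta_n}+\delta_n\big).
\end{equation}
Hence $\|x_{n+1}-u\|^2-\|x_n-u\|^2
=2\scal{x_n-x_{n+1}}{u-x_n}+\|x_{n+1}-x_n\|^2$ satisfies a bound of the same
form. Set $\rho_k=\max_{p,q\in W_{k-1}}\|x_p-x_q\|^2$. Summing over $n$ and
using the triangle inequality, we get
\begin{equation}
(\forall k>l)\quad\rho_k\leq C\bigg((t_k-t_l)D_l+
\sqrt{\tau_lD_l}\sum_{n=t_l}^{t_k-1}\sqrt{\delta_n}+\Delta_l\bigg).
\end{equation}
Fix $L$, divide by $t_k-t_l$, and sum over $l\in\{L,\ldots,k-1\}$. With
$\chi_{k,L}=\sum_{l=L}^{k-1}1/(t_k-t_l)$, Lemma~\ref{l:hardy} yields
$\rho_k\chi_{k,L}\leq C\Delta_L(1+\chi_{k,L})$. Since
$\chi_k-\chi_{k,L}\to0$ as $k\to\pinf$, we have
$\varlimsup\rho_k\leq C\Delta_L(1+1/\chi)$. Letting $L\to\pinf$ shows that
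$\rho_k\to0$. Finally, if $n\in W_{k-1}$, every $T_i$ is evaluated during
$W_{k-1}$. By \eqref{e:delta} and the nonexpansiveness of $R_i$,
$\|R_ix_n\|\leq C\sqrt{D_{k-1}}+\sqrt{\rho_k}\to0$.

(ii): By (i) and the demiclosedness principle, every weak sequential cluster
point lies in $S$. By \eqref{e:fejer}, the sequence is Fej\'er monotone with
respect to $S$. It therefore converges weakly to a point in $S$
\cite[Theorem~5.5]{BC}.
\end{proof}

\begin{corollary}
\label{c:ex}
Call a control \emph{universal} if \eqref{e:1} converges weakly to a common
fixed point for every Hilbert space, every family of proximity operators
with a common fixed point, and every $x_0$. Then the following are universal:
\begin{enumerate}
\item Every control which follows a schedule with $\tau_k=O(\ln k)$.
\item Every control which follows a schedule with $t_k=O(k)$.
\item Almost every realization of a stationary ergodic sequence in $I$ in
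which each index has positive probability.
\end{enumerate}
\end{corollary}
\begin{proof}
(i)--(ii): Apply Theorem~\ref{t:suff} with $U_n=T_{i_n}$ and $\lambda_n=1$,
noting that $\chi_k\geq\ln(k+1)/\max_{l<k}\tau_l$ and $\chi_k\geq k/t_k$.

(iii): By Birkhoff's theorem, every index occurs almost surely. Hence, for
some $N$, the event $\{i_0,\ldots,i_{N-1}\}=I$ has positive probability. By
the same theorem, the integers $n_1<n_2<\cdots$ at which a block of length
$N$ containing every index begins satisfy $n_k=O(k)$ almost surely. Apply
(ii) with $t_k=n_{kN+1}$ for $k\geq1$.
\end{proof}

\begin{remark}
In Corollary~\ref{c:ex}(iii), the null set does not depend on the operators,
which may therefore be chosen after the control. Stochastic quasi-Fej\'er
arguments such as those of \cite{CP} produce a null set which depends on the
problem. Large sets of controls for products of projectors are also studied
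in \cite{Thimm}.
\end{remark}

\section{Approximate orbits}
\label{s:3}

To prove necessity, we design a trajectory first and read the operators off
it. A \emph{step} consists of an origin $x\in\HH$, an end $x^+\in\HH$, a
\emph{color} $i\in I$, and a \emph{force} $d\in\HH$. A \emph{chain} is a
sequence of steps, each of which starts where the preceding one ends. To a
family $\mathcal C$ of steps we attach the functions
\begin{equation}
\label{e:f}
f_i^{\mathcal C}\colon x\mapsto\sup\Big(\{0\}\cup\big\{\scal{d}{x}\;\big|\;
d\text{ is the force of a step of color $i$ in }\mathcal C\big\}\Big).
\end{equation}
They belong to $\Gamma_0(\HH)$, attain their minimum $0$ at $0$, and satisfy
$f_i^{\mathcal C\cup\mathcal D}\leq f_i^{\mathcal C}+f_i^{\mathcal D}$.
A \emph{new} vector is a unit vector orthogonal to all the vectors introduced
before it. Only countably many are used, so that the constructions fit in
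any infinite-dimensional Hilbert space.

\begin{lemma}
\label{l:shadow}
Let $\mathcal C$ be a chain with points $(x_n)_{n\in\NN}$, colors
$(i_n)_{n\in\NN}$, and forces $(d_n)_{n\in\NN}$, where $\|x_0\|=1$. Let
$(B_i)_{i\in I}$ be bounded skew-adjoint linear operators, set
$f_i=f_i^{\mathcal C}$ and $T_i=J_{\partial f_i+B_i}$, and define the
\emph{defects} $v_n=x_{n+1}-x_n+d_n+B_{i_n}x_{n+1}$ and the \emph{cost}
\begin{equation}
\label{e:cost}
\Gamma=\sum_{n\in\NN}\big(f_{i_n}(x_{n+1})+\|x_{n+1}-x_n\|^2+\|v_n\|\big).
\end{equation}
Then $0\in\bigcap_{i\in I}\Fix T_i$, and the sequence defined by $z_0=x_0$
and $z_{n+1}=T_{i_n}z_n$ satisfies $\|z_n-x_n\|^2\leq2\Gamma$ whenever
$\|x_n\|=1$.
\end{lemma}
\begin{proof}
The operators $\partial f_i+B_i$ are maximally monotone
\cite[Corollary~25.5]{BC} and have $0$ as a zero. Hence $\|z_n\|\leq1$. Fix
$n$, set $f=f_{i_n}$, and write $z_n-z_{n+1}=u+B_{i_n}z_{n+1}$ with
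$u\in\partial f(z_{n+1})$. Since $\scal{d_n}{z_{n+1}}\leq f(z_{n+1})$, the
subgradient inequality gives
\begin{equation}
\scal{u-d_n}{z_{n+1}-x_{n+1}}\geq\scal{d_n}{x_{n+1}}-f(x_{n+1})
=\scal{x_n-x_{n+1}+v_n}{x_{n+1}}-f(x_{n+1}).
\end{equation}
Using again the skewness of $B_{i_n}$, we deduce that
\begin{align}
&\|z_n-x_n\|^2-\|z_{n+1}-x_{n+1}\|^2
\geq2\scal{u-d_n+v_n}{z_{n+1}-x_{n+1}}\nonumber\\
&\qquad\geq\|x_n\|^2-\|x_{n+1}\|^2-\|x_{n+1}-x_n\|^2-2f(x_{n+1})
+2\scal{v_n}{z_{n+1}}.
\end{align}
Summation yields $\|z_n-x_n\|^2\leq\|x_n\|^2-1+2\Gamma$.
\end{proof}

The next lemma provides the weak cluster points of our chains. Its
inequalities are modeled on those which Borodin and Kopeck\'a
\cite[Theorem~1]{BK} found to be necessary among the weak cluster points of
a product of projectors.

\begin{lemma}
\label{l:y}
There exist a separable Hilbert space $\YY$, a sequence $(y_j)_{j\in\NN}$ in
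$\YY$, and a sequence $(c_j)_{j\in\NN}$ in $\{1,2,3\}$ such that $y_0=0$,
$c_0=1$, $\sup_j\|y_j\|\leq1/2$, $y_j\weakly0$, and the following hold:
\begin{enumerate}
\item $\scal{y_{j+1}-y_j}{y_l}>0$ whenever $l\geq\max\{j,1\}$.
\item $\scal{y_{j+1}-y_j}{y}\geq0$ whenever $c_j=c_l$ and
$y\in[y_l,y_{l+1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(e_q)_{q\geq1}$ be the standard basis of $\ell^2$ and set
\begin{equation}
N_q=4^{q^2},\quad a_q=\sqrt{2^q/N_q},\quad b_q=\sqrt{2^{-q}/N_q},\quad
v_q=\sum_{r>q}a_re_r.
\end{equation}
Then $b_q\leq a_q$, $a_qb_q=1/N_q$, and $N_q\|v_q\|^2\leq8^{-q}$. We define
$(s_j,\zeta_j)_{j\geq1}$ in $\RR\times\ell^2$, starting from
$(s_1,\zeta_1)=(0,v_1)$, in consecutive blocks $q=1,2,\ldots$ Block $q$
repeats $N_q$ times the following four moves of $\zeta$, whose colors $c_j$
are written above the arrows:
\begin{equation}
v_q\xrightarrow{\;1\;}v_q+b_qe_q\xrightarrow{\;3\;}-v_q+b_qe_q
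\xrightarrow{\;2\;}-v_q\xrightarrow{\;3\;}v_q.
\end{equation}
The very last move of the block ends at $v_{q+1}$ instead of $v_q$. The
variable $s$ increases by $1/(qN_q)$ in each move of color $1$, and is
constant otherwise. Thus $s$ increases by $1/q$ over block $q$, where it is
at most $q$, and $s_j\to\pinf$.

If move $j$ is in block $q$, set $\sigma_j=2\|v_q\|^2+b_q^2+2/(q^2N_q)$.
Then $\sum_j\sigma_j<\pinf$. We claim that
\begin{equation}
\label{e:E}
E(j,l):=\scal{\zeta_{j+1}-\zeta_j}{\zeta_l}
-(s_{j+1}-s_j)\Big(\frac{s_j+s_{j+1}}{2}-s_l\Big)>-\sigma_j
\end{equation}
if $l\geq j$, or if $l$ is an endpoint of a move of color $c_j$. The $r$th
coordinate of $\zeta_l$ has modulus at most $a_r$, so that
$E(j,l)\geq-2\|v_q\|^2$ for all $l$ if $c_j=3$. Now let $c_j\neq3$. If $l$
is not less than the first index of block $q$, the $q$th coordinate of
$\zeta_l$ is $0$ or $b_q$. Then $E(j,l)\geq-1/(q^2N_q)$ if $c_j=1$, and
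$E(j,l)\geq-b_q^2$ if $c_j=2$. If $l$ is an endpoint of a move of color $c_j$
in an earlier block, the first term of $E(j,l)$ equals $a_qb_q=1/N_q$, and
the term subtracted is at most $1/N_q$. This proves \eqref{e:E}.

Set $\rho_j=\sum_{1\leq k<j}\sigma_k$. By the Schur product theorem, for
$\gamma>0$, there are vectors $(y_j)_{j\geq1}$, whose span is dense in a
Hilbert space $\YY$, such that
\begin{equation}
\scal{y_j}{y_l}=\gamma\exp\big(\rho_j+\rho_l+\scal{\zeta_j}{\zeta_l}
-(s_j-s_l)^2/2\big).
\end{equation}
Their norms are at most $1/2$ if $\gamma$ is small, and $y_j\weakly0$ since
$s_j\to\pinf$. For $j\geq1$, (i) and (ii) follow from \eqref{e:E} and
$\scal{y_{j+1}}{y_l}=\exp(\sigma_j+E(j,l))\scal{y_j}{y_l}$. Adjoining $y_0=0$
and $c_0=1$ preserves them, because $\scal{y_1}{y_l}>0$ for $l\geq1$ and
$c_1=1$.
\end{proof}

We fix these objects from now on, and denote by $P$ the projector onto
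$\YY$. Note that $y_1\neq0$. We next build cheap chains whose projections
leave $0$, visit $y_1$, and return to $0$. The device of following a curve
on the sphere at a rapidly decreasing speed is in the spirit of the
counterexamples to strong convergence of \cite{GL,Hundal}.

\begin{proposition}
\label{p:exc}
Let $\eta\in\left]0,1\right[$ and let $(\beta_\nu)_{\nu\geq1}$ be in
$]0,\pinf[$. There exist orthonormal vectors $(a_\nu,w_\nu)_{\nu\geq1}$ in
$\YY^\perp$ and finite chains $\mathcal X_\nu$ from $a_\nu$ to $w_\nu$, with
colors in $\{1,2,3\}$, such that the following hold:
\begin{enumerate}
\item The points of $\mathcal X_\nu$ have norm at most $2$, and one of them
is a unit vector $x$ with $Px=y_1$.
\item The forces of $\mathcal X_\nu$ satisfy $\|d\|\leq\beta_\nu$ and
$\scal{d}{w_\nu}\leq0$. The ends of its steps satisfy
$\scal{x^+}{a_\nu}\geq0$, with equality if the color is not $1$. Its points
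and forces are orthogonal to $a_\mu$ and $w_\mu$ for $\mu\neq\nu$.
\item Let $\mathcal X=\bigcup_\nu\mathcal X_\nu$. The sum of
$f_i^{\mathcal X}(x^+)+\|x^+-x\|^2+\|x^+-x+d\|$ over all the steps
$(x,x^+,i,d)$ of $\mathcal X$ is at most $\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K_c$ be the set of finite nonnegative combinations of the vectors
$y_{j+1}-y_j$ with $c_j=c$. Every force $d$ of color $c$ will satisfy
$-Pd\in K_c$. We construct the chains one after the other. Fix $\nu$, set
$\delta=2^{-\nu}\eta/10$, and take $N\geq1$ larger than every index $j$ used
in these combinations for the preceding chains. Take new vectors
$u_0=a_\nu,u_1,\ldots,u_N$, and $w=w_\nu$.

\emph{The curve.} Set $r(y)=\sqrt{1-\|y\|^2}$. For $j=0,\ldots,N-1$, follow
the two arcs of color $c_j$
\begin{align}
A_j&\colon\;y+r(y)u_j,\quad\text{where $y$ runs from $y_j$ to $y_{j+1}$ along
a segment},\\
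A'_j&\colon\;y_{j+1}+r(y_{j+1})(u_j\cos\theta+u_{j+1}\sin\theta),
\quad0\leq\theta\leq\pi/2.
\end{align}
They lead to $p=y_N+r(y_N)u_N$. Then follow the final arc
$p\cos\theta+w\sin\theta$, $0\leq\theta\leq\pi/2-\delta$. These arcs are
Lipschitz curves on the unit sphere. Subdivide each of them into chords so
that $\sum\|d\|^2\leq\delta$, where $d$ is the origin of a chord minus its
end. On a chord, $\scal{d}{\cdot}$ decreases from $\|d\|^2/2$ to
$-\|d\|^2/2$.

\emph{Splitting the final arc.} Since $y_j\weakly0$, some convex combination
$\bar y$ of $(y_j)_{j\geq N}$ has norm at most $\delta/2$. Write
$\bar y-y_N=n_1+n_2+n_3$ with $n_c\in K_c$, and let $b_c\in-n_c+\RR u_N$ be
such that $\scal{b_c}{p}=1/3$. The vector $b_1+b_2+b_3-p$ is orthogonal to
$p$ and has the form $-\bar y+\gamma u_N$. Thus $|\gamma|\leq\|\bar y\|$ and
\begin{equation}
\label{e:b}
\|b_1+b_2+b_3-p\|\leq\delta.
\end{equation}
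For a chord $d=\sigma p-\sigma'w$ of the final arc, we have $\sigma>0$ and
$\sigma'>0$, and we set $d^c=\sigma b_c-\sigma'w/3$. Then $-Pd^c\in K_c$ and
\begin{equation}
\label{e:third}
(\forall x\in\RR p+\RR w)\quad\scal{d^c}{x}=\scal{d}{x}/3.
\end{equation}

\emph{The steps.} Each chord is assigned an integer $M$, chosen below. A
chord of $A_j$ or $A'_j$ is traversed in $M$ equal steps of color $c_j$ and
force $d/M$. A chord of the final arc is traversed in $M$ rounds
\begin{equation}
x\;\longrightarrow\;x-d^1/M\;\longrightarrow\;x-(d^1+d^2)/M
\;\longrightarrow\;x-d/M,
\end{equation}
with colors $1,2,3$ and forces $d^1/M,d^2/M,d^3/M$. A last step, of color
$1$, force $0$, and length at most $\delta$, leads to $w$. By \eqref{e:b},
the terms $\|x^+-x+d\|$ of (iii) add up to at most $2\delta$ over
$\mathcal X_\nu$.

\emph{Earlier forces.} Consider a chord, and suppose that the integers $M$
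of all the earlier chords, in this chain and the preceding ones, have been
fixed. We claim that, if its own $M$ is large, each of its steps satisfies
\begin{equation}
\label{e:past}
\scal{d'}{x^+}\leq0\quad\text{for every force $d'$ of the same color on an
earlier chord}.
\end{equation}
First, let the chord belong to $A_l$ or $A'_l$. If $d'$ comes from a
preceding chain, or from $A_j$ with $j<l$, then
$\scal{d'}{x^+}=\scal{Pd'}{Px^+}\leq0$ by Lemma~\ref{l:y}(ii). If $d'$ comes
from $A'_j$ with $j\leq l$, it is a positive multiple of
$u_j\sin\theta-u_{j+1}\cos\theta$, where $\theta$ is the middle angle of its
chord. This vector has a nonpositive scalar product with all the later
points of the curve. If $d'$ comes from a chord of $A_l$ with end $x'$, then
$d'=-h(y_{l+1}-y_l)+h'u_l$ with $h>0$ and $h'\geq0$, because $r$ decreases
along $A_l$ by Lemma~\ref{l:y}(ii). Moreover, $P(x^+-x')$ is a nonnegative
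multiple of $y_{l+1}-y_l$, and $\scal{x^+-x'}{u_l}\leq0$. Hence
$\scal{d'}{x^+}\leq\scal{d'}{x'}\leq0$.

Second, let the chord belong to the final arc. Then $x^+$ lies in
$V=\YY+\RR u_N+\RR w$, within distance $O(1/M)$ of the chord. There are
finitely many earlier forces, and each is either orthogonal to $V$ or has a
strictly negative scalar product with every point of the chord. For forces
from preceding chains and from the arcs $A_j$, this follows from
Lemma~\ref{l:y}(i), the choice of $N$, and $\cos\theta>0$. For the arcs
$A'_j$, it follows from the form of their forces, and for the final arc from
\eqref{e:third}. Thus \eqref{e:past} holds for large $M$.

\emph{Choice of $M$.} Number the chords of all the chains consecutively by
$s=1,2,\ldots$, and let $L_s$ be the number of steps which precede chord $s$.
Take its integer $M$ so large that \eqref{e:past} holds, its points have norm
at most $2$, its forces have norm at most
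$\min\{\beta_\nu,2^{-s-2}\eta/(1+L_s)\}$, and the sum over its steps of
\begin{equation}
\max\{0,\scal{\text{force}}{x^+}\}+\|x^+-x\|^2
\end{equation}
is at most $2\|d\|^2$. The last requirement can be met, as this sum is at
most $\|d\|^2/2+O(1/M)$.

Properties (i) and (ii) now hold by construction. In (iii), earlier chords
contribute nothing to $f_i^{\mathcal X}(x^+)$, by \eqref{e:past} and, for
$x^+=w$, by (ii). Later chords contribute at most
$\sum_s2^{-s-1}\eta=\eta/2$ in all. Within a chord, steps of the same color
have the same force. The remaining terms therefore add up to at most
$2\delta+\delta^2+2\delta\leq5\delta$ for $\mathcal X_\nu$, and to at most
$\eta/2$ in all.
\end{proof}

Each chain $\mathcal X_\nu$ will be placed inside one long cycle. Such cycles
may be very far apart, so that the trajectory must first be very slow, and
then speed up while passing through the cycles in between. It does so by
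quarter turns from one orthonormal vector to the next, a pattern used for
linear projectors in \cite{KP}. Given orthonormal vectors
$e_J,\ldots,e_{j_0-1}$, we set, for $j_0\leq j\leq J$,
\begin{equation}
\label{e:xi}
\kappa_j=\pi2^{-j-1}\quad\text{and}\quad
\xi_j(u)=\cos(u\kappa_j)e_j+\sin(u\kappa_j)e_{j-1},\quad0\leq u\leq2^j.
\end{equation}
In the next result, the cost of a turn is summable in $j$, while the
functions of \emph{all} the colors stay of the order of the speed.

\begin{proposition}
\label{p:acc}
There exist constants $j_*$ and $C$ with the following property. Let
$j_*\leq j_0\leq J$. There is a chain $\mathcal A$ from $e_J$ to $e_{j_0-1}$,
with colors in $\{1,2,3\}$ and forces $d=x-x^+$, which lies in the ball of
radius $2$ of the span of $e_J,\ldots,e_{j_0-1}$ and of new vectors. It
consists of turns $j=J,\ldots,j_0$, where turn $j$ leads from $e_j$ to
$e_{j-1}$ in $3\cdot2^j$ steps, and the following hold:
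\begin{enumerate}
\item $f_i^{\mathcal A}(x)\leq2\kappa_j$ for every $i$ and every point $x$
of turn $j$.
\item The sum of $f_i^{\mathcal A}(x^+)+\|x^+-x\|^2$ over the steps
$(x,x^+,i,d)$ of turn $j$ is at most $Cj^{-4/3}$.
\item $f_2^{\mathcal A}(e_J)=0$, and every force satisfies
$|\scal{d}{e_J}|\leq\kappa_J$ and $\scal{d}{e_{j_0-1}}\leq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q_j$ and $\Lambda_j$ be the least powers of $2$ which are not less than
$j^{2/3}$ and $j^2$, respectively. Take $j_*\geq3$ such that
$\Lambda_j^{4q_j}\leq2^j/q_j^2$ for $j\geq j_*$.

\emph{Registers.} For $j_0-1\leq j\leq J$, partition $\NN$ into the levels
$L_{j,1}=[0,\Lambda_j^2[$ and
$L_{j,\ell}=[\Lambda_j^{2\ell-2},\Lambda_j^{2\ell}[$, $\ell\geq2$. Take new
vectors $z_{j,\ell}$ and, for $r\in L_{j,\ell}$, set
$v_{j,r}=(\kappa_j/\card L_{j,\ell})^{1/2}z_{j,\ell}$. For every finite set
$R\subset\NN$,
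\begin{equation}
\label{e:reg}
(\forall r\in L_{j,\ell})\quad
\Big\langle v_{j,r}\;\Big|\;\sum_{r'\in R}v_{j,r'}\Big\rangle
=\kappa_j\frac{\card(R\cap L_{j,\ell})}{\card L_{j,\ell}}\in[0,\kappa_j].
\end{equation}
We call \emph{register $j$} the component of a point in the span of
$(z_{j,\ell})_{\ell\geq1}$. A \emph{loop of order $\ell$} of this register
starts from $0$, adds the vectors $v_{j,r}$ for
$r=0,\ldots,\Lambda_j^{2\ell-1}-1$ one at a time, and then subtracts them in
the same order. An addition or subtraction is \emph{early} if $r$ belongs to
a level less than $\ell$. The proportion of early ones is at most
$1/\Lambda_j$.

\emph{The turns.} Turn $j$ has $2^j$ steps of color $1$. The $u$th of them
($0\leq u<2^j$) replaces $\xi_j(u)$ by $\xi_j(u+1)$ and performs one addition
in each of the registers $j$ and $j-1$. The other registers are zero. When
the additions of a loop of register $j'\in\{j,j-1\}$ are complete, its
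subtractions are carried out before the next step of color $1$, one per step,
and nothing else moves. These steps have color $2$ if $j'$ is even, and color
$3$ if $j'$ is odd.

To specify the orders, divide the steps of color $1$ into $q_j^2$ consecutive
blocks of equal length, indexed lexicographically by
$(\alpha,\beta)\in\{1,\ldots,q_j\}^2$. In block $(\alpha,\beta)$,
\begin{equation}
\label{e:orders}
\text{register $j$ uses order }q_j+1-\beta,\qquad
\text{register $j-1$ uses order }2q_j+1-\alpha.
\end{equation}
By the choice of $j_*$, the number of additions in each loop divides the
block length $2^j/q_j^2$. Hence the registers return to $0$ after each block,
and the turn has $3\cdot2^j$ steps. By \eqref{e:reg}, each register has
squared norm at most $\kappa_{j-1}2^j/q_j^2\leq1$, so that the points have
norm at most $2$. Finally,
\begin{equation}
\label{e:macro}
\xi_j(u)-\xi_j(u+1)=2\sin(\kappa_j/2)(e_j\sin\theta-e_{j-1}\cos\theta),
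\quad\text{where }\theta=(u+1/2)\kappa_j.
\end{equation}

(iii): This follows from \eqref{e:macro}, since the forces of colors $2$ and
$3$ lie in the registers.

(i): Let $x$ be a point of turn $j$, and let $d$ be a force of color $1$ from
turn $j'$. By \eqref{e:reg}, each register contributes a nonpositive amount
to $\scal{d}{x}$. By \eqref{e:macro}, the remaining component contributes at
most $\kappa_{j'}$ if $j'\in\{j,j-1\}$, and at most $0$ otherwise. For the
other colors, \eqref{e:reg} gives $\scal{d}{x}\leq\kappa_{j-1}=2\kappa_j$.

(ii): The squared lengths of the steps add up to
$O(2^{-j}+\Lambda_{j-1}^{-2})$. By (i), the steps which involve an early
operation contribute $O(1/\Lambda_{j-1})$. Consider any other step of turn
$j$.

Suppose that it is a subtraction in register $j'$, in a loop of order $\ell$.
At $x^+$, this register contains only vectors of level $\ell$, and at most
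$\Lambda_{j'}^{2\ell-1}$ of them. The other registers of the same parity are
zero. Hence \eqref{e:reg} gives
$f_i^{\mathcal A}(x^+)\leq2\kappa_{j'}/\Lambda_{j'}$.

Suppose that it has color $1$, and let $d$ be a force of color $1$. At $x^+$,
each register $j'\in\{j,j-1\}$ contains all the vectors of the levels less
than its current order. Therefore, if $d$ comes from a loop of register $j'$
of smaller order, this register contributes exactly $-\kappa_{j'}$ to
$\scal{d}{x^+}$. By \eqref{e:orders}, this happens with $j'=j-1$ if $d$ comes
from turn $j-1$, since $q_{j-1}\leq q_j$. It also happens, with $j'=j-1$ or
$j'=j$, if $d$ comes from a later block of turn $j$. In both cases, the
estimates in the proof of (i) give $\scal{d}{x^+}\leq0$. If $d$ comes from
the same or an earlier block of turn $j$, then \eqref{e:macro} gives
$\scal{d}{x^+}\leq\kappa_j^22^j/q_j^2$. For the other turns,
$\scal{d}{x^+}\leq0$.

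Altogether, the sum is $O(q_j^{-2}+\Lambda_{j-1}^{-1}+2^{-j})=O(j^{-4/3})$.
\end{proof}

\section{Application to quasi-cyclic algorithms}
\label{s:4}

We can now prove the characterization announced in the Introduction.

\begin{theorem}
\label{t:main}
Suppose that $\HH$ is infinite-dimensional, let $m\geq3$, and let
$(t_k)_{k\in\NN}$ be a schedule such that $\tau_k>m$ for every $k\in\NN$. Say
that it \emph{guarantees convergence} for a class of operators on $\HH$ if
\eqref{e:1} converges weakly for all $(T_i)_{i\in I}$ in this class with a
common fixed point, every control which follows the schedule, and every
$x_0\in\HH$. Then the following hold:
\begin{enumerate}
\item The schedule guarantees convergence for averaged operators if and only
if $\sup_{k\in\NN}\tau_k<\pinf$. The same is true for resolvents of maximally
monotone operators.
\item The schedule guarantees convergence for proximity operators if and only
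if
\begin{equation}
\inf_{k\geq1}\;\sum_{l=0}^{k-1}\frac{1}{t_k-t_l}>0.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency in (i) is classical \cite{Browder,BB}. Averagedness gives
$x_{n+1}-x_n\to0$, the bound on the cycles then gives $x_n-T_ix_n\to0$ for
every $i$, and one concludes as in Theorem~\ref{t:suff}(ii). Sufficiency in
(ii) is contained in Theorem~\ref{t:suff}.

We prove the two necessity statements together. We assume that
$\sup_k\tau_k=\pinf$ in case (i), and that $\inf_k\chi_k=0$ in case (ii).
Below, $C$ denotes constants which depend only on $m$. Let
$\eta\in\left]0,1\right[$ and set $\eta_\nu=2^{-\nu}\eta$. For $\nu\geq1$,
choose an odd integer $j_\nu\geq j_*$ such that
$\sum_{j\geq j_\nu}j^{-4/3}\leq\eta_\nu$, and set
$\beta_\nu=2^{-j_\nu}\eta_\nu$. Let $\mathcal X_\nu$ be given by
Proposition~\ref{p:exc}, and let $E_\nu$ be its number of steps. Set
$E_0=\beta_0=0$, and let $w_0$ be a new vector.

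\emph{Stages.} Call the first $m$ instants of each cycle \emph{reserved}, and
the others \emph{free}. Every cycle has a free instant. We choose
$0=k_0<k_1<\cdots$, and call $[t_{k_{\nu-1}},t_{k_\nu}[$ stage $\nu$. Let
$F_\nu$ be its number of free instants, and let $J_\nu$ be the integer such
that
\begin{equation}
\label{e:J}
E_\nu+6\cdot2^{J_\nu}\leq F_\nu<E_\nu+12\cdot2^{J_\nu}.
\end{equation}
Since $\tau_{k-1}\geq1/\chi_k$, in both cases we can choose $k_\nu$
inductively so that the last cycle of the stage is as long as we wish. We
require that
\begin{equation}
\label{e:k}
\tau_{k_\nu-1}\geq m+2E_\nu,\quad J_\nu\geq j_\nu+2,\quad
E_{\nu-1}2^{-J_\nu}\leq\eta_\nu,\quad
\text{and, in case (ii), }\chi_{k_\nu}\leq\eta_\nu.
\end{equation}

\emph{Turns.} For stage $\nu$, set $e_{J_\nu}=w_{\nu-1}$ and
$e_{j_\nu-1}=a_\nu$, and let the intermediate vectors $e_j$ be new. We omit
their dependence on $\nu$. We define a chain $\mathcal A_\nu$ from
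$w_{\nu-1}$ to $a_\nu$, made of turns $j=J_\nu,\ldots,j_\nu$, together with
the operators $B_i$.

In case (ii), $\mathcal A_\nu$ is given by Proposition~\ref{p:acc}, and
$B_i=0$ for every $i$.

In case (i), turn $j$ consists of the $2^j$ steps from $\xi_j(u)$ to
$\xi_j(u+1)$, with force $0$ and color $c$, where $c=1$ if $j$ is even and
$c=2$ if $j$ is odd. Set
\begin{equation}
\label{e:B}
B_ce_j=-\kappa_je_{j-1}\quad\text{and}\quad B_ce_{j-1}=\kappa_je_j.
\end{equation}
For each $c\in\{1,2\}$, the planes in \eqref{e:B}, over all stages, are
mutually orthogonal. We let $B_c$ vanish on the orthogonal complement of
their span, and obtain a bounded skew-adjoint operator. Set $B_3=-B_1-B_2$,
and $B_i=0$ for $i>3$. Since $j_\nu$ is odd, $B_1a_\nu=0$.

\emph{The chain.} Fill the free instants of stage $\nu$ with waiting steps,
followed by $\mathcal A_\nu$, followed by $\mathcal X_\nu$. There is room for
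this by \eqref{e:J}. A waiting step stays at $w_{\nu-1}$ and has force $0$.
Its color is $2$ in case (ii). In case (i), it is the color $c\in\{1,2\}$ for
which $B_cw_{\nu-1}=0$. At the reserved instants of each cycle, with $x$ the
current point, insert the \emph{sweep}
\begin{equation}
\label{e:sweep}
x\;\longrightarrow\;x-B_1x\;\longrightarrow\;x-B_1x-B_2x\;\longrightarrow\;x
\;\longrightarrow\;\cdots\;\longrightarrow\;x,
\end{equation}
with colors $1,\ldots,m$ and forces $0$. This defines a chain $\mathcal C$
which starts at $w_0$ and whose colors follow the schedule.

Consider the sweep of a cycle $W_l$ of stage $\nu$, and let $F$ be the number
of free instants in $[t_l,t_{k_\nu}[$. By \eqref{e:k}, $F\geq2E_\nu$. Hence
the next free step belongs to some turn $j$, or is a waiting step, in which
case we set $j=J_\nu$. We say that the sweep is \emph{attached} to turn $j$.
Its base point $x$ is a point of that turn. We have $F\leq E_\nu+12\cdot2^j$,
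and thus $F\leq24\cdot2^j$. As every cycle has a free instant, at most
$24\cdot2^j$ sweeps are attached to turn $j$, and
$t_{k_\nu}-t_l\leq(m+1)F$. Therefore
\begin{equation}
\label{e:attach}
\kappa_j\leq\frac{C}{t_{k_\nu}-t_l}.
\end{equation}

\emph{The cost.} Let $\mathcal A=\bigcup_\nu\mathcal A_\nu$, so that
$f_i^{\mathcal C}\leq f_i^{\mathcal X}+f_i^{\mathcal A}$. We split the cost
\eqref{e:cost} into three parts.

(a) The steps of $\mathcal X$. Apart from the sum in
Proposition~\ref{p:exc}(iii), we must account for $\|B_ix^+\|$ in case (i),
and for $f_i^{\mathcal A}(x^+)$ in case (ii). For a step of $\mathcal X_\nu$,
only the components of $x^+$ along $a_\nu$ and $w_\nu$ matter. The first
contributes nothing, by Proposition~\ref{p:exc}(ii) together with
$B_1a_\nu=0$ or Proposition~\ref{p:acc}(iii). The second contributes at most
$2\kappa_{J_{\nu+1}}$. By \eqref{e:k}, the total is at most
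$\eta+\sum_\nu2E_\nu\kappa_{J_{\nu+1}}\leq C\eta$.

(b) The terms $f_i^{\mathcal X}(x^+)$ for the other steps of stage $\nu$. By
Proposition~\ref{p:exc}(ii),
\begin{equation}
f_i^{\mathcal X}(x^+)\leq\beta_\nu|\scal{x^+}{a_\nu}|
+\beta_{\nu-1}\max\{0,-\scal{x^+}{w_{\nu-1}}\}.
\end{equation}
The first term vanishes outside the turns $j_\nu$ and $j_\nu+1$ and their
sweeps, which comprise at most $C2^{j_\nu}$ steps. The second vanishes except
on sweeps in case (i). There it is at most $\beta_{\nu-1}\kappa_{J_\nu}$, and
the stage has at most $C2^{J_\nu}$ sweeps. The total for the stage is at most
$C(2^{j_\nu}\beta_\nu+\beta_{\nu-1})\leq C\eta_\nu$.

(c) The remaining terms for these steps. Waiting steps contribute nothing.

In case (i), $f_i^{\mathcal A}=0$. By Taylor's formula and \eqref{e:B}, a
step of turn $j$ has squared length and defect $O(\kappa_j^2)$. The same is
true for the steps of a sweep attached to turn $j$. Indeed,
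$\|B_ix\|\leq C\kappa_j$ and $\|B_iB_{i'}x\|\leq C\kappa_j^2$ at its base
point, and the only nonzero defects in \eqref{e:sweep} are $-B_1^2x$ and
$-B_2(B_1+B_2)x$. The total for the stage is at most
$C\sum_{j\geq j_\nu}2^j\kappa_j^2\leq C\eta_\nu$.

In case (ii), the defects are zero, the sweeps do not move, and
$f_i^{\mathcal A}=f_i^{\mathcal A_\nu}$ at the points concerned. By
Proposition~\ref{p:acc}(ii), the turns contribute at most $C\eta_\nu$. By
Proposition~\ref{p:acc}(i), \eqref{e:attach}, and \eqref{e:k}, the sweeps
contribute at most
\begin{equation}
\sum_{l=k_{\nu-1}}^{k_\nu-1}\frac{C}{t_{k_\nu}-t_l}\leq C\chi_{k_\nu}
\leq C\eta_\nu.
\end{equation}

\emph{Conclusion.} We have shown that $\Gamma\leq C\eta$. Since $y_1$ does not
depend on $\eta$, we can take $\eta$ so small that
$2\Gamma\leq\|y_1\|^2/9$. Let $(T_i)_{i\in I}$ and $(z_n)_{n\in\NN}$ be as in
Lemma~\ref{l:shadow}. These operators are resolvents which fix $0$, and they
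are proximity operators in case (ii). In each stage, $\mathcal C$ visits a
unit vector whose projection onto $\YY$ is $y_1$, as well as the unit vector
$w_\nu\in\YY^\perp$. Hence each of the inequalities
$\scal{z_n}{y_1}\geq2\|y_1\|^2/3$ and $\scal{z_n}{y_1}\leq\|y_1\|^2/3$ holds
infinitely often, and $(z_n)_{n\in\NN}$ does not converge weakly.
\end{proof}

\begin{corollary}
\label{c:log}
In the setting of Theorem~\ref{t:main}, suppose that $(\tau_k)_{k\in\NN}$ is
nondecreasing. Then the schedule guarantees convergence for proximity
operators if and only if $\tau_k=O(\ln k)$.
\end{corollary}
\begin{proof}
Sufficiency is Corollary~\ref{c:ex}(i). Conversely,
$t_{2k}-t_l\geq\min\{2k-l,k\}\tau_k$ for $l<2k$. Hence
$\chi_{2k}\leq(2+\ln k)/\tau_k$, and Theorem~\ref{t:main}(ii) applies.
\end{proof}

\begin{remark}
The conclusion of \cite{Tseng} on quasi-cyclic products of firmly
nonexpansive operators cannot be strengthened to weak convergence, however
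slowly the cycle lengths tend to $\pinf$. Theorem~\ref{t:main} also
separates convex minimization from general monotone inclusions. The
resolvents in both problems have averagedness constant $1/2$, yet a schedule
with $t_k=O(k)$ and $\sup_k\tau_k=\pinf$ guarantees convergence only for the
former. The difference enters through the use of function values in
\eqref{e:key}.
\end{remark}

\begin{remark}
The assumption $m\geq3$ is needed, since every schedule guarantees convergence
for two averaged operators (see also \cite{DR}). Indeed, both residuals tend
to $0$ along the instants at which the control switches, so that these
iterates converge weakly to some $z\in S$. Suppose that $x_{n_k}\weakly y$
with, say, $i_{n_k}=1$. Then $y\in\Fix T_1$. If $p_k$ is the next switching
instant, then $\|x_{p_k}-y\|\leq\|x_{n_k}-y\|$. With $R=\lim\|x_n-z\|$, this
gives $R^2+\|y-z\|^2\leq R^2-\|y-z\|^2$, and hence $y=z$.
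\end{remark}

\begin{remark}
The assumption $\tau_k>m$ is used only for necessity, where it provides a
free instant in each cycle. The operators constructed there are not
projectors. For projectors onto $m\geq4$ convex sets, Theorem~\ref{t:suff}
shows that $\inf_{k\geq1}\chi_k>0$ is sufficient, and we do not claim that it
is necessary.
\end{remark}

\end{document}
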